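\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ui}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Fractional diffusion for the Fokker-Planck equation with heavy tail
equilibrium: spectral gap, second term of the eigenvalue and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

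\begin{document}
\maketitle

\begin{abstract}
We study the kinetic Fokker-Planck operator at a small spatial frequency $\eta$,
in any dimension $d$, for a measurable equilibrium comparable to
$(1+|v|^2)^{-\beta/2}$. We show that it has an eigenvalue of size $o(\eta^{2/3})$
if and only if $\beta\ge d$, and that the rest of the semigroup decays at a rate
$c\eta^{2/3}$. For the explicit equilibrium and $d<\beta<d+4$, we compute the
second term of this eigenvalue, which corrects the remainder stated in earlier
work. As a consequence, the fractional diffusion limit holds strongly for
arbitrary $L^2$ data. For the explicit equilibrium we also obtain the first
corrector and rates in operator norm, which are optimal except possibly for four
pairs $(d,\beta)$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}

We consider the rescaled kinetic Fokker-Planck equation
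\begin{equation}\label{FP}
\eps^\alpha\partial_tf^\eps+\eps v\cdot\nabla_xf^\eps
=\nabla_v\cdot\Big(F\,\nabla_v\Big(\frac{f^\eps}{F}\Big)\Big),
\qquad f^\eps(0)=f_0,\qquad (x,v)\in\RR^{2d}.
\end{equation}
Here $\eps$ is the mean free path, and the equilibrium $F(v)$ behaves like
$\langle v\rangle^{-\beta}=(1+|v|^2)^{-\beta/2}$. For the right exponent $\alpha$,
one expects $f^\eps$ to approach $\rho(t,x)F(v)$, where $\rho$ solves a
macroscopic equation. We ask in which sense, and how fast, this happens.

The limit is a classical diffusion when $\beta>d+4$ \cite{NP}, and also when
$\beta=d+4$ after a logarithmic change of the time scale \cite{CNP}. When
$d<\beta<d+4$, it is a fractional diffusion of order $\alpha=(\beta-d+2)/3$. Such
limits were first found for scattering operators, see \cite{MMM}. For \eqref{FP},
where the collision operator has no spectral gap, the first result is due to
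Lebeau and Puel \cite{LP} in dimension one. In higher dimension, Fournier and
Tardif \cite{FT} proved convergence in law, without rate, for a class of smooth
and possibly non-symmetric equilibria. Bouin and Mouhot \cite{BM} treated all
$\beta\ge d$ by means of a modified eigenvalue problem, in which the spectral
parameter is multiplied by $\langle v\rangle^{-2}$. They obtain polynomial rates
for $d<\beta<d+4$ and well-prepared data, in a norm which is $L^2$ in time, of
negative order in $x$, and weakened by a weight in $v$. Decay estimates in
agreement with the limit are proved in \cite{BDL}.

The two works closest to the present one deal with the true eigenvalue problem at
spatial frequency $\eta$. For $F=C_\beta^2\langle v\rangle^{-\beta}$ and
$d<\beta<d+4$, $\beta\ne d+1$, Dechicha and Puel \cite{DP} construct an eigenvalue
$\mu\sim\kappa\eta^\alpha$, unique in a disc of radius $\lambda_0\eta^{2/3}$, and
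deduce the weak convergence of $f^\eps$. Dechicha \cite{D} extends the
construction to $\beta=d+1$ and to non-symmetric equilibria, under assumptions on
the first and second derivatives of $F$. These theorems do not control the rest
of the semigroup and give no rate for $f^\eps$.

Both papers state the expansion $\kappa\eta^\alpha(1+O(\eta^\alpha))$ (we refer to
the arXiv versions). We will see that the true remainder is larger. The leading
term and the weak limit of \cite{DP} are not affected.

\subsection{Setting of the result}

\noindent\textbf{Notations.} We write $B_R=\{|s|<R\}$ and
\[
a:=\beta-d,\qquad \alpha:=\frac{a+2}3,\qquad F_h(s):=h^{-\beta}F(s/h)\quad(h>0).
\]
We use three assumptions, each stronger than the previous one.
\begin{itemize}
\item[(H1)] $F$ is measurable and
$C_0^{-1}\langle v\rangle^{-\beta}\le F\le C_0\langle v\rangle^{-\beta}$, with
$\beta\ge0$. If $\beta>d$, then $\int F=1$.
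\item[(H2)] In addition, $F_h$ converges a.e.\ as $h\to0$ to a function $F_0$,
homogeneous of degree $-\beta$.
\item[(H3)] In addition, $F=C_\beta^2\langle v\rangle^{-\beta}$.
\end{itemize}
For $k=\eta\omega$, with $\eta>0$ and $|\omega|=1$, we define on
$L^2(F)=L^2(\RR^d,F\ud v)$ the operator
\[
L_ku:=-F^{-1}\nabla\cdot(F\nabla u)+\ui(k\cdot v)u .
\]
Its domain consists of the $u\in H^1_{\rm loc}$ such that
$\int(|\nabla u|^2+(1+|k\cdot v|)|u|^2)F<\infty$ and $L_ku\in L^2(F)$. The unitary
map $u\mapsto F^{1/2}u$ turns $L_k$ into the operator $\mathcal L_\eta$ of
\cite{DP}. We will check that $L_k$ is m-accretive. The solution of \eqref{FP} is
understood in the semigroup sense: its Fourier transform in $x$ is
\begin{equation}\label{sol}
\hat f^\eps(t,\xi,\cdot)=F\,e^{-t\eps^{-\alpha}L_{\eps\xi}}\big(\hat f_0(\xi,\cdot)/F\big).
\end{equation}

Assume (H2) and $0\le a<4$. We show in Section \ref{sec:lead} that the equation
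\begin{equation}\label{Phi}
-\nabla\cdot(F_0\nabla\Phi)+\ui(\omega\cdot s)F_0\Phi=0\quad\text{in }\RR^d\setminus\{0\}
\end{equation}
has a unique weak solution satisfying
\begin{equation}\label{Phicond}
\int\Big(|\nabla\Phi|^2+\frac{|\Phi-1|^2}{|s|^2}\Big)F_0
+\int_{|s|>1}(1+|\omega\cdot s|)|\Phi|^2F_0<\infty .
\end{equation}
It plays the role of $|s|^{\beta/2}H_0$ in \cite{DP}. We set
\begin{gather*}
K(\omega):=\int\big[|\nabla\Phi|^2+\ui(\omega\cdot s)(|\Phi|^2-\one_{B_1})\big]F_0,\\
Z(\eta):=\int_{|v|\le\eta^{-1/3}}F,\qquad j(\eta):=\int_{|v|\le\eta^{-1/3}}vF .
\end{gather*}
Under (H3) with $0<a<4$, we also use the following real constants, which do not
depend on $\omega$:
\[
\kappa:=\int|\nabla\Phi|^2F_0,\quad \sigma:=\int\big(1-\Re(\Phi^2)\big)F_0,\quad
\sigma':=\int(\Phi-1)^2F_0,\quad \nu:=\Big(\int|\Phi-1|^2F_0\Big)^{\frac12}.
\]
Finally, $\vartheta:=\frac13\min(a,4-a)$ and
\[
r(\eta):=\eta^\vartheta\ \text{ if }a\ne2,\qquad
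r(\eta):=\eta^{2/3}\ln(2+1/\eta)\ \text{ if }a=2 .
\]

\subsubsection*{Main results.}

\begin{theorem}[Eigen-solution and spectral gap]\label{th1}
Assume {\rm(H1)}. There is $\lambda_0>0$ such that, for every small enough
$\eta_0>0$, the following holds with constants $c,C>0$ depending only on
$d,\beta,C_0,\eta_0$.
\begin{enumerate}
\item Let $\beta\ge d$ and $0<\eta\le\eta_0$. The spectrum of $L_k$ in the
half-plane $\{\Re z\le\lambda_0\eta^{2/3}\}$ consists of one algebraically simple
eigenvalue $\mu(k)$, and $\mu(k)=o(\eta^{2/3})$ as $\eta\to0$. Its spectral
projector $P_k$ satisfies $\|P_k\|\le C$ and
\begin{equation}\label{gap}
\big\|e^{-tL_k}-e^{-t\mu(k)}P_k\big\|_{L^2(F)\to L^2(F)}\le Ce^{-c\eta^{2/3}t},\qquad t\ge0 .
\end{equation}
\item If $\beta<d$, or if $\eta\ge\eta_0$, then
$\|e^{-tL_k}\|\le Ce^{-c\eta^{2/3}t}$ for $t\ge0$. In particular, the condition
$\beta\ge d$ in the first point is necessary.
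\end{enumerate}
\end{theorem}

We denote by $\varphi_k$ the eigenfunction whose Lebesgue mean over $B_1$ is $1$.

\begin{theorem}[Expansion of the eigenvalue]\label{th2}
\leavevmode
\begin{enumerate}
\item Assume {\rm(H2)} and $0\le a<4$. For every $\omega$ we have
$\Re K(\omega)>0$ and, as $\eta\to0$,
\begin{equation}\label{lead}
Z(\eta)\,\mu(\eta\omega)=\ui\eta\,\omega\cdot j(\eta)+\eta^\alpha\big(K(\omega)+o(1)\big).
\end{equation}
If $a>0$, the factor $Z(\eta)$ may be replaced by $1$.
\item Assume {\rm(H3)} and $0<a<4$. Then $\kappa,\sigma,\nu\in(0,\infty)$, the
eigenvalue is real, and
\begin{equation}\label{second}
\mu(k)=\eta^\alpha\Big(\kappa+\kappa_1r(\eta)+o\big(r(\eta)\big)\Big),
\qquad \big\|F^{1/2}(\varphi_k-1)\big\|_{H^1(\RR^d)}\sim\nu\,\eta^{a/6},
\end{equation}
where
\[
\kappa_1=\begin{cases}
\kappa\sigma&\text{if }0<a<2,\\[1mm]
\dfrac{4-d}{6(d+2)}&\text{if }a=2,\\[3mm]
\dfrac{10-d-3a}{(3a+d-4)(a-2)(4-a)}&\text{if }2<a<4 .
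\end{cases}
\]
\end{enumerate}
\end{theorem}

For the last result, let $L^2_{F^{-1}}=L^2(\RR^{2d},F^{-1}\ud x\ud v)$ and
\[
\Psi(\xi):=|\xi|^\alpha K\Big(\frac\xi{|\xi|}\Big)
+\ui\xi\cdot\int s\,\big(\one_{|s|\le|\xi|^{-1/3}}-\one_{|s|\le1}\big)F_0(s)\ud s .
\]

\begin{theorem}[Strong fractional diffusion limit and optimal rates]\label{th3}
Assume {\rm(H2)} and $0<a<4$. Let $f_0\in L^2_{F^{-1}}$,
$\rho_0=\int f_0\ud v$, $\rho^\eps=\int f^\eps\ud v$ and
$\hat\rho(t)=e^{-t\Psi}\hat\rho_0$.
\begin{enumerate}
\item For every $t_0>0$,
\[
\sup_{t\ge t_0}\big\|f^\eps\big(t,x+t\eps^{1-\alpha}j(\eps),v\big)-\rho(t,x)F(v)\big\|_{L^2_{F^{-1}}}
\underset{\eps\to0}{\longrightarrow}0 .
\]
\item Assume {\rm(H3)}, so that $j=0$ and
$\partial_t\rho+\kappa(-\Delta)^{\alpha/2}\rho=0$. There is $C=C(d,\beta)$ such
that, whenever $\delta:=\eps t^{-1/\alpha}\le1$,
\begin{equation}\label{r1}
\|\rho^\eps(t)-\rho(t)\|_{L^2}\le C\big(\delta^{a/6}+r(\delta)\big)\|f_0\|_{L^2_{F^{-1}}}.
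\end{equation}
If $f_0=\rho_0F$, then
\begin{align}
\|f^\eps(t)-\rho(t)F\|_{L^2_{F^{-1}}}&\le C\big(\delta^{a/6}+r(\delta)\big)\|\rho_0\|_{L^2},\label{r2}\\
\|\rho^\eps(t)-\rho(t)\|_{L^2}&\le C\,r(\delta)\|\rho_0\|_{L^2},\label{r3}\\
\|\rho^\eps(t)-\rho(t)\|_{L^\infty}&\le C\,t^{-d/\alpha}r(\delta)\|\rho_0\|_{L^1}.\label{r4}
\end{align}
\item Assume {\rm(H3)} and $f_0=\rho_0F$. For every $t>0$, as $\eps\to0$,
\begin{gather}
\frac{\rho^\eps(t)-\rho(t)}{r(\eps)}\longrightarrow
-(-\Delta)^{\vartheta/2}\big(\kappa_1t(-\Delta)^{\alpha/2}+\sigma'\one_{a<2}\big)\rho(t)
\quad\text{in }L^2,\label{c1}\\
\eps^{-a/6}\|f^\eps(t)-\rho^\eps(t)F\|_{L^2_{F^{-1}}}\longrightarrow
\nu\,\|(-\Delta)^{a/12}\rho(t)\|_{L^2}.\label{c2}
\end{gather}
If $\kappa_1\ne0$, the rates in \eqref{r1}, \eqref{r2} and \eqref{r3} are optimal.
\end{enumerate}
\end{theorem}

\begin{remark}
The coefficient $\kappa_1$ vanishes only for
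$(d,a)=(1,3),(2,\frac83),(3,\frac73),(4,2)$. For these four pairs the upper bounds
hold, but we do not identify the next term. For all other pairs, since
$\vartheta<\alpha$, \eqref{second} rules out a relative remainder $O(\eta^\alpha)$.
\end{remark}

\begin{remark}
No continuity or symmetry of $F$ is required in Theorem \ref{th1} or in the first
points of Theorems \ref{th2} and \ref{th3}. The scalings and the drift in
\eqref{lead}, including the logarithm at $\beta=d$, agree with \cite{FT,BM,D}.
With $\eps=1$ and $t\to\infty$, estimate \eqref{r4} is a local limit theorem with
a rate for the unscaled equation.
\end{remark}

\subsubsection*{Ideas of the proof and outline of the paper.}

As in \cite{DP}, where the idea is credited to Koch \cite{Koch}, we first solve a
relaxed equation and then a scalar one. In Section \ref{sec2} we prescribe the
mean of the unknown on a small ball instead of penalizing it. This is a Grushin
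problem in the sense of \cite{SZ}, and it yields a formula for the whole
resolvent. Solvability rests on a Lax-Milgram argument with a sign multiplier, as
in \cite{AH,DP}. We make it uniform along the imaginary axis, and we never
differentiate $F$.

In Section \ref{sec3} we solve the scalar equation by Rouch\'e's theorem. We then
pass from the resolvent to the semigroup by a theorem of Wei \cite{Wei}, following
a scheme which is standard for collision operators with a gap \cite{EP,GL}. The
second term of the eigenvalue comes from a quasi-mode which joins $\Phi$ to the
cubic solution of the cell problem, known from the diffusive regime \cite{CNP,FT}.
Since $L_k$ is symmetric for a bilinear pairing, the error of the quasi-mode enters
only quadratically. Section \ref{sec4} contains the proof of Theorem \ref{th3}.

\section{Existence of solutions for the constrained equation}\label{sec2}

We assume (H1), choose coordinates such that $\omega=e_1$, and set
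\[
h:=\eta^{1/3},\qquad s:=hv,\qquad |s|_h:=(h^2+|s|^2)^{1/2}.
\]
Thus $F_h\asymp|s|_h^{-\beta}$. Implicit constants never depend on $h$. We write
\begin{gather*}
(u,w):=\int uw\,F_h,\qquad \|u\|^2:=(u,\bar u),\qquad
\nn{u}_\tau^2:=\int\big(|\nabla u|^2+(1+|s_1-\tau|)|u|^2\big)F_h,\\
q_{h,\lambda}(u,w):=\int\big(\nabla u\cdot\nabla w+(\ui s_1-\lambda)uw\big)F_h,
\end{gather*}
and $\nn{\cdot}:=\nn{\cdot}_0$, $q_h:=q_{h,0}$. Both pairings are \emph{bilinear}
and symmetric.

For $h>0$, let $\HH_h:=\{u\in H^1_{\rm loc}:\nn u<\infty\}$, and let
$\mathsf L_h$ be the operator on $L^2(F_h)$ associated with $q_h$ on $\HH_h$. The
unitary map $u\mapsto h^{a/2}u(\cdot/h)$ transforms $L_k$ into $h^2\mathsf L_h$.
We denote by $\ell(u)$ the Lebesgue mean of $u$ over $B_h$, and we set
$\HH_h^0:=\{u\in\HH_h:\ell(u)=0\}$.

When (H2) holds and $a\ge0$, we also allow $h=0$, with
\[
\HH_0^0:=\big\{u\in H^1_{\rm loc}(\RR^d\setminus\{0\}):\ \nn u+\|u/|s|\|<\infty\big\}.
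\]
By truncation and mollification, $C_c^\infty(\RR^d)$ is dense in $\HH_h$ and
$C_c^\infty(\RR^d\setminus\{0\})$ is dense in $\HH_0^0$. We fix a radial function
$\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

\subsection{Coercivity along the imaginary axis}

We begin with a form of the Hardy-Poincar\'e inequality of \cite{BDGV}.

\begin{lemma}\label{hardy}
Let $a\ge0$ and $0\le h\le1$. Then $\|u/|s|_h\|\lesssim\|\nabla u\|$ for all
$u\in\HH_h^0$.
\end{lemma}

\begin{proof}
We have $\nabla\cdot(s|s|^{-\beta-2})=-(a+2)|s|^{-\beta-2}$. Integration by parts
and the Cauchy-Schwarz inequality give
\[
\int|u|^2|s|^{-\beta-2}\le\frac4{(a+2)^2}\int|\nabla u|^2|s|^{-\beta},
\qquad u\in C_c^\infty(\RR^d\setminus\{0\}).
\]
This settles the case $h=0$. For $h>0$, we apply it to $(1-\zeta(2s/h))u$ and
obtain, by density,
\[
\|u/|s|_h\|^2\lesssim\|\nabla u\|^2+h^{-2-\beta}\int_{B_h}|u|^2\ud s,\qquad u\in\HH_h .
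\]
If $\ell(u)=0$, the Poincar\'e-Wirtinger inequality on $B_h$ bounds the last term
by $C\|\nabla u\|^2$.
\end{proof}

\begin{proposition}[Uniform invertibility]\label{inv}
Consider one of the following cases:
\begin{itemize}
\item[\rm(a)] $X=\HH_h$, with $h>0$ and $|\tau|\ge2$;
\item[\rm(b)] $X=\HH_h^0$, with $a\ge0$, $0\le h\le1$ and $|\tau|\le2$;
\item[\rm(c)] $X=\HH_h$, with $a<0$, $h>0$ and $\tau\in\RR$;
\item[\rm(d)] $X=\HH_h$, with $h\ge h_0>0$ and $\tau\in\RR$.
\end{itemize}
There are $\lambda_0,C>0$ such that, if $\Im\lambda=\tau$ and
$|\Re\lambda|\le\lambda_0$, the map $u\mapsto q_{h,\lambda}(u,\cdot)$ is an
isomorphism from $(X,\nn\cdot_\tau)$ onto its dual, with inverse of norm at most
$C$. The constants depend only on $d,\beta,C_0$ and, in case {\rm(d)}, on $h_0$.
\end{proposition}

\begin{proof}
Let $b=4$ in case (b) and $b=1$ otherwise. For $u\in X$, put
\[
J:=\int_{|s_1-\tau|\ge b}|s_1-\tau|\,|u|^2F_h .
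\]

\noindent\textbf{Step 1: a Poincar\'e inequality.} We claim that
\begin{equation}\label{poinc}
\nn u_\tau^2\lesssim\|\nabla u\|^2+J .
\end{equation}
It is enough to bound $\|u\|^2$. For smooth $u$,
\[
|u(s)|^2\le2|u(s+2be_1)|^2+4b\int_0^{2b}|\nabla u(s+te_1)|^2\ud t .
\]
If $s$ lies in the slab $\{|s_1-\tau|<b\}$, then $s+2be_1$ lies outside it. If
$|s|_h\ge\varrho>0$ and $0\le t\le2b$, then $|s+te_1|_h\le(1+2b/\varrho)|s|_h$, so
that $F_h(s)\le C_\varrho F_h(s+te_1)$. Integrating, and using density, we get
\begin{equation}\label{slab}
\int_{|s|_h\ge\varrho}|u|^2F_h\le C_\varrho\big(\|\nabla u\|^2+J\big).
\end{equation}
In case (d) we take $\varrho=h_0$, and the claim follows. In the other cases we
take $\varrho=1$, and it remains to bound the integral over $B_1$.

In case (a), $B_1$ does not meet the slab, so this integral is at most $J$. In
case (b), we use Lemma \ref{hardy}. In case (c), we have
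$\nabla\cdot(s|s|_h^{-\beta})\ge|a|\,|s|_h^{-\beta}$, and an integration by parts
gives $\|\zeta u\|\lesssim\|\nabla(\zeta u)\|$. Since $\nabla\zeta=0$ on $B_1$, we
conclude by \eqref{slab}.

\medskip\noindent\textbf{Step 2: a lower bound.} Let
\[
\chi(s):=\operatorname{sgn}(s_1-\tau)\min\big\{1,(|s_1-\tau|-b+1)_+\big\}.
\]
This function is $1$-Lipschitz, and in case (b) it vanishes on $B_1$. Hence
$\chi\bar u\in X$ in all cases, and $\nn{\chi\bar u}_\tau\le2\nn u_\tau$. Moreover,
\[
\Re q_{h,\ui\tau}(u,\bar u)=\|\nabla u\|^2,\qquad
\Im q_{h,\ui\tau}(u,\chi\bar u)\ge J-\|u\|\,\|\nabla u\| .
\]
Let $S$ be the norm of $q_{h,\ui\tau}(u,\cdot)$ in $X'$. By \eqref{poinc},
$\nn u_\tau^2\lesssim S\nn u_\tau+S^{1/2}\nn u_\tau^{3/2}$, and so
$\nn u_\tau\lesssim S$.

\medskip\noindent\textbf{Step 3: conclusion.} The bounded map
$u\mapsto q_{h,\ui\tau}(u,\cdot)$ is thus injective with closed range. If $w\in X$
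annihilates this range, then $q_{h,\ui\tau}(w,\cdot)=0$ by symmetry, and $w=0$. So
the map is onto. The term $(\Re\lambda)(u,\cdot)$ is a perturbation of norm at
most $\lambda_0$, and a Neumann series ends the proof.
\end{proof}

From now on, $\lambda_0$ is a constant valid in cases (a)--(c). The operator
$\mathsf L_h$ is accretive, and $-\lambda_0+2\ui$ is in its resolvent set by case
(a). Hence $\mathsf L_h$ and $L_k$ are m-accretive.

\subsection{Reduction to a scalar equation}

Let $a\ge0$, $0<h\le1$ and
$\Omega:=\{|\Re\lambda|\le\lambda_0,\ |\Im\lambda|\le2\}$. We denote by
$R(\lambda):(\HH_h^0)'\to\HH_h^0$ the inverse given by case (b). It is holomorphic
near $\Omega$ and uniformly bounded on $\Omega$. A function $g\in L^2(F_h)$ is
identified with the linear form $(g,\cdot)$. Set
\[
N:=\|\zeta\|^2\asymp I_0,\qquad
I_n:=\int_{B_2}|s|_h^nF_h\asymp
\begin{cases}h^{n-a}&\text{if }n<a,\\ 1+|\ln h|&\text{if }n=a,\\ 1&\text{if }n>a.\end{cases}
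\]
Thus $1\lesssim I_4\lesssim I_2\lesssim I_1=o(N)$ as $h\to0$. By Lemma \ref{hardy},
\begin{equation}\label{zeta}
|(\zeta,w)|\lesssim I_2^{1/2}\nn w,\qquad |q_h(\zeta,w)|\lesssim I_4^{1/2}\nn w,
\qquad w\in\HH_h^0 .
\end{equation}
For $\lambda\in\Omega$, we define
\[
w_\lambda:=-R(\lambda)\,q_{h,\lambda}(\zeta,\cdot),\qquad
\phi_\lambda:=\zeta+w_\lambda,\qquad m(\lambda):=q_{h,\lambda}(\phi_\lambda,\zeta).
\]

\begin{proposition}[Solution of the constrained equation]\label{red}
For $\lambda\in\Omega$ we have $\ell(\phi_\lambda)=1$ and
\begin{gather}
q_{h,\lambda}(\phi_\lambda,u)=m(\lambda)\ell(u)\quad\text{for all }u\in\HH_h,\label{m0}\\
\nn{w_\lambda}^2+\big|m(\lambda)+\lambda N-\ui(s_1\zeta,\zeta)\big|\lesssim I_4+|\lambda|^2I_2,\label{m1}\\
m(\lambda)-m(\lambda')=-(\lambda-\lambda')(\phi_\lambda,\phi_{\lambda'})\quad(\lambda'\in\Omega),\qquad
\phi_\lambda-\phi_0=\lambda R(\lambda)\phi_0 .\label{m2}
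\end{gather}
If $m(\lambda)\ne0$, then $\lambda$ is in the resolvent set of $\mathsf L_h$ and
\begin{equation}\label{krein}
(\mathsf L_h-\lambda)^{-1}g=R(\lambda)g+\frac{(g,\phi_\lambda)}{m(\lambda)}\,\phi_\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Identity \eqref{m0} holds for $u\in\HH_h^0$ and for $u=\zeta$, hence for all $u$.
Estimate \eqref{m1} follows from \eqref{zeta} and from
\[
m(\lambda)=-\lambda N+\ui(s_1\zeta,\zeta)+\|\nabla\zeta\|^2+q_{h,\lambda}(\zeta,w_\lambda).
\]
By \eqref{m0} and symmetry, $m(\lambda)=q_{h,\lambda}(\phi_\lambda,\phi_{\lambda'})$
and $m(\lambda')=q_{h,\lambda'}(\phi_\lambda,\phi_{\lambda'})$. Also
$q_{h,\lambda}(\phi_\lambda-\phi_0,w)=\lambda(\phi_0,w)$ for $w\in\HH_h^0$. This
proves \eqref{m2}.

Finally, the decomposition $\HH_h=\HH_h^0\oplus\CC\phi_\lambda$ is orthogonal for
$q_{h,\lambda}$. So $u=w+c\phi_\lambda$ solves $q_{h,\lambda}(u,\cdot)=(g,\cdot)$
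if and only if $w=R(\lambda)g$ and $c\,m(\lambda)=(g,\phi_\lambda)$.
\end{proof}

\section{Existence and expansion of the eigen-solution}\label{sec3}

\subsection{Study of the scalar equation and spectral gap}

We use the following quantitative Gearhart-Pr\"uss theorem
\cite[Theorem 1.3]{Wei}. If $H$ is an m-accretive operator on a Hilbert space, and
if $\|(H-\ui\tau)u\|\ge c\|u\|$ for all $u\in D(H)$ and $\tau\in\RR$, then
\begin{equation}\label{wei}
\|e^{-tH}\|\le e^{\pi/2-ct},\qquad t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
The second point follows from cases (c) and (d) of Proposition \ref{inv}, from
\eqref{wei}, and from the equivalence of $L_k$ and $h^2\mathsf L_h$.

Let now $a\ge0$. By \eqref{m1}, uniformly on $\Omega$ as $h\to0$,
\[
|m(\lambda)+\lambda N|\lesssim I_1=o(N),\qquad \|\phi_\lambda\|^2\sim N,\qquad
(\phi_\lambda,\phi_\lambda)\sim N .
\]
For small $h$, Rouch\'e's theorem shows that $m$ has exactly one zero $\lambda_h$
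in $\Omega$. This zero is simple, and
\begin{equation}\label{lam}
|\lambda_h|\lesssim I_1/I_0\longrightarrow0 .
\end{equation}
By \eqref{m0}, $\phi:=\phi_{\lambda_h}$ is an eigenfunction of $\mathsf L_h$. By
\eqref{m2}, $m'(\lambda_h)=-(\phi,\phi)$. Thus \eqref{krein} shows that $\lambda_h$
is the only point of the spectrum in $\Omega$, and that its spectral projector is
\[
Pg=\frac{(g,\phi)}{(\phi,\phi)}\,\phi .
\]
It has rank one, and $\|P\|\lesssim1$. The rest of the half-plane
$\{\Re\lambda\le\lambda_0\}$ is in the resolvent set, by case (a) and
m-accretivity.

On $\partial\Omega$ we have $|m|\gtrsim N$, so that \eqref{krein} gives
$\|(\mathsf L_h-\lambda)^{-1}\|\lesssim1$. The function
$(\mathsf L_h-\lambda)^{-1}(1-P)$ is holomorphic near $\Omega$. By the maximum
principle, it is uniformly bounded on $\Omega$. By case (a), it is then uniformly
bounded on the whole imaginary axis. The restriction of $\mathsf L_h$ to $\ker P$
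is m-accretive, and \eqref{wei} gives $\|e^{-t\mathsf L_h}(1-P)\|\le Ce^{-ct}$.
This is \eqref{gap}, with $\mu(k)=h^2\lambda_h$ and $\varphi_k(v)=\phi(hv)$.
\end{proof}

\subsection{Leading term of the eigenvalue}\label{sec:lead}

Assume (H2) and $0\le a<4$. Then $I_4$ is finite for $h=0$, and $q_0(\zeta,\cdot)$
is continuous on $\HH_0^0$. By case (b) of Proposition \ref{inv}, there is a unique
$W\in\HH_0^0$ such that $\Phi:=\zeta+W$ satisfies $q_0(\Phi,\cdot)=0$ on $\HH_0^0$.
Condition \eqref{Phicond} means exactly that $\Phi-\zeta\in\HH_0^0$, so $\Phi$ is
the unique solution of \eqref{Phi}--\eqref{Phicond}. Moreover,
\begin{equation}\label{K}
K(\omega)=\int\big[\nabla\Phi\cdot\nabla u+\ui s_1(\Phi u-\one_{B_1})\big]F_0
\qquad\text{for every }u\in\zeta+\HH_0^0 .
\end{equation}
Indeed, the integral converges absolutely, it does not depend on $u$, and
$u=\bar\Phi$ gives the definition of $K$. If $\Re K=\int|\nabla\Phi|^2F_0$ were
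zero, \eqref{Phi} would give $\Phi=0$, against \eqref{Phicond}. Hence $\Re K>0$.

\begin{proof}[Proof of Theorem \ref{th2}, first point]
We have $|\lambda_h|^2I_2\to0$. For $a<2$ this is \eqref{lam}. For $a\ge2$,
\eqref{lam} gives $|\lambda_h|\lesssim h$, and $h^2I_2\to0$. By \eqref{m1} and
Lemma \ref{hardy},
\begin{equation}\label{bound}
\nn{\phi-\zeta}+\|(\phi-\zeta)/|s|_h\|\lesssim1 .
\end{equation}
So $\phi-\zeta$ is bounded in $H^1_{\rm loc}(\RR^d\setminus\{0\})$. On compact
subsets of $\RR^d\setminus\{0\}$, $F_h$ converges to $F_0$ boundedly and a.e.
Hence every weak limit point of $\phi$ belongs to $\zeta+\HH_0^0$, by lower
semicontinuity, and solves \eqref{Phi}. By uniqueness, $\phi\rightharpoonup\Phi$ in
$H^1_{\rm loc}(\RR^d\setminus\{0\})$.

By \eqref{zeta}, $\lambda_h(\phi,\zeta)=\lambda_hN+o(1)$. The equation
$m(\lambda_h)=0$ therefore reads
\[
\lambda_hN=\ui\int_{B_1}s_1F_h
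+\int_{B_2}\big[\nabla\phi\cdot\nabla\zeta+\ui s_1(\phi\zeta-\one_{B_1})\big]F_h+o(1).
\]
For $\varrho<1$, the ball $B_\varrho$ contributes $O((\varrho+h)^{(4-a)/2})$ to the
last integral, by \eqref{bound} and the Cauchy-Schwarz inequality. On
$B_2\setminus B_\varrho$ we use the weak convergence. By \eqref{K} with $u=\zeta$,
this integral tends to $K(\omega)$.

Now $\int_{B_1}s_1F_h=h^{1-a}\omega\cdot j(\eta)$ and $N=h^{-a}Z(\eta)+O(1)$. If
$a>0$, we also have $N=h^{-a}+O(1)$. Since $\lambda_h\to0$, multiplication by
$h^{a+2}=\eta^\alpha$ gives the result.
\end{proof}

For $0<a<4$ we have $\|1-\zeta\|\lesssim1$. So \eqref{bound} and \eqref{zeta} also give
\begin{equation}\label{phi1}
\|\varphi_k-1\|_{L^2(F)}\lesssim\eta^{a/6},\qquad
\Big|\int(\varphi_k-1)F\Big|\lesssim h^aI_2^{1/2}=o(\eta^{a/6}).
\end{equation}

\subsection{Second term of the eigenvalue}

In this subsection we assume (H3) and $0<a<4$, so that
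$F_h=C_\beta^2|s|_h^{-\beta}$. The map $u\mapsto\bar u(-\,\cdot)$ commutes with
$\mathsf L_h$ and preserves \eqref{Phi}--\eqref{Phicond}. By uniqueness,
$\lambda_h$ is real and $\Phi(-s)=\bar\Phi(s)$. Hence $K=\kappa$ and
$\lambda_h\sim\kappa h^a$. Our starting point is the exact formula
\begin{equation}\label{exact}
\lambda_h\,(\phi_0,\phi)=m(0),
\end{equation}
which follows from \eqref{m2}.

For $h\ge0$, let
$A_h:=-F_h^{-1}\nabla\cdot(F_h\nabla)=-\Delta+\beta|s|_h^{-2}s\cdot\nabla$. We have
\begin{equation}\label{diff}
0\le F_0-F_h\lesssim\frac{h^2}{|s|^2}F_0,\qquad
|(A_h-A_0)u|\le\frac{\beta h^2}{|s|\,|s|_h^2}|\nabla u| .
\end{equation}
We define a polynomial $\psi_h$ and an exponent $p$ as follows.
\begin{itemize}
\item If $a<2$, we take $\psi_h:=0$ and any $p\in\big(2+\frac a2,\min(3,a+2)\big)$.
\item If $a\ge2$, we take $\psi_h:=\dfrac{s_1(|s|^2+3h^2)}{3a+d-4}$ and
$p:=a+\frac32$. A direct computation gives $A_h\psi_h=s_1$ for all $h\ge0$.
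\end{itemize}
In both cases $\max(2,a)<2+\frac a2<p<a+2$. In particular,
\begin{equation}\label{pint}
\int_{B_2}\big(|s|^{2p-4}+|s|^p+|s|^4\big)F_0<\infty .
\end{equation}

The proof of \eqref{second} relies on three lemmas. The first one describes $\Phi$
near the origin.

\begin{lemma}[Small velocities]\label{origin}
We have $|\Phi|\le1$. The function $Y:=\Phi-1+\ui\psi_0$ satisfies
$|Y|+|s||\nabla Y|\lesssim|s|^p$ for $0<|s|\le1$.
\end{lemma}

\begin{proof}
By elliptic regularity, $\Phi$ is smooth away from the origin. For a smooth $u$,
Kato's inequality \cite{Kato} gives, in the sense of distributions on
$\RR^d\setminus\{0\}$,
\[
A_0|u|\le\Re\big(\operatorname{sgn}(\bar u)A_0u\big)\le|(A_0+\ui s_1)u| .
\]
Thus $A_0|\Phi|\le0$. The function $g:=(|\Phi|-1)_+$ is at most $|W|$ and belongs
to $\HH_0^0$. After truncation near $0$ and $\infty$, it can be used as a test
function. This gives $\int|\nabla g|^2F_0\le0$, and $g=0$ by Lemma \ref{hardy}.

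Next, $(A_0+\ui s_1)Y$ equals $-\ui s_1$ if $a<2$, and $-s_1\psi_0$ if $a\ge2$. In
both cases it is $O(|s|^{p-2})$ on $B_2$. On the other hand,
\[
A_0|s|^p=p(a+2-p)|s|^{p-2},\qquad p(a+2-p)>0 .
\]
For large $C$ we thus have $A_0(|Y|-C|s|^p)\le0$ in $B_2\setminus\{0\}$, and
$|Y|<C|s|^p$ on $\partial B_2$. By \eqref{Phicond} and \eqref{pint}, the function
$g:=(|Y|-C|s|^p)_+\one_{B_2}$ belongs to $\HH_0^0$. As above, $g=0$. The bound on
$\nabla Y$ follows from the interior gradient estimate on the ball of center $s$
and radius $|s|/2$, rescaled to unit size.
\end{proof}

We now introduce the quasi-mode
\[
u_h:=\Phi-\ui(\psi_h-\psi_0)\zeta,\qquad\text{so that}\quad
u_h=1-\ui\psi_h+Y\ \text{ on }B_1 .
\]
For $h>0$ it belongs to $C^1(\RR^d)\cap\HH_h$, and $u_h(-s)=\bar u_h(s)$. Since
$\psi_h$ is odd, $\ell_h:=\ell(u_h)=1+O(h^p)$. The second lemma compares $u_h$
with the exact solutions.

\begin{lemma}[Accuracy of the quasi-mode]\label{quasi}
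We have $0<\sigma<\infty$ and, as $h\to0$,
\begin{gather}
m(0)=q_h(u_h,u_h)+O(h^2),\qquad (\phi_0,\phi)=h^{-a}-\sigma+o(1),\label{q1}\\
(\phi-1)F_h^{1/2}\longrightarrow(\Phi-1)F_0^{1/2}\quad\text{in }L^2(\RR^d).\label{q2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: the residual.} Let $g_h:=(A_h+\ui s_1)u_h$. It vanishes for $h=0$.
By \eqref{diff}, outside $B_1$ we have
$|s|_h|g_h|\lesssim h^2(|\nabla\Phi|+\one_{B_2})$. On $B_1$, since
$A_h\psi_h=A_0\psi_0$,
\[
g_h=(A_h-A_0)Y+s_1(\psi_h-\psi_0),\qquad |s|_h|g_h|\lesssim h|s|^{p-2}+h^2|s|^2 .
\]
By \eqref{pint}, $\||s|_hg_h\|\lesssim h$. As $u_h$ is $C^1$, integration by parts
produces no term at the origin, and $q_h(u_h,\cdot)=(g_h,\cdot)$ on $\HH_h$. Hence
$z_h:=u_h-\ell_h\phi_0\in\HH_h^0$ equals $R(0)g_h$, and Lemma \ref{hardy} gives
$\nn{z_h}\lesssim h$. By \eqref{m0},
\[
q_h(u_h,u_h)=\ell_h^2\,m(0)+q_h(z_h,z_h).
\]
Since $(s_1\zeta,\zeta)=0$, \eqref{m1} gives $m(0)=O(1)$. The first part of
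\eqref{q1} follows, because $p>2$.

\medskip\noindent\textbf{Step 2: integrals of $u_h$.} The functions $u_h$ are
uniformly bounded. On $B_1$ we have
\[
|u_h-1|^2+|\Re(u_h^2)-1|\lesssim|s|^p+\psi_h^2,\qquad
\psi_h^2F_h\lesssim|s|_h^{6-\beta}\lesssim1+|s|^{6-\beta}.
\]
Moreover, $\Im(u_h^2)$ is odd and $\int F_h=h^{-a}$. By dominated convergence,
$\sigma$ is finite and
\[
(u_h,u_h)=h^{-a}-\sigma+o(1),\qquad (u_h-1)F_h^{1/2}\to(\Phi-1)F_0^{1/2}\ \text{ in }L^2 .
\]
Since $|\Phi|\le1$ and $\Phi$ is not locally constant, $\sigma>0$.

\medskip\noindent\textbf{Step 3: conclusion.} Both $\|u_h-\zeta\|$ and
$\|\phi_0-\zeta\|$ are bounded. By \eqref{zeta},
\[
|(u_h,w)|+|(\phi_0,w)|\lesssim I_2^{1/2}\nn w,\qquad w\in\HH_h^0 .
\]
Then \eqref{m2} gives $\nn{\phi-\phi_0}\lesssim h^aI_2^{1/2}$. So the elements
$\ell_h\phi_0-u_h$ and $\ell_h\phi-u_h$ of $\HH_h^0$ have norm
$O(h+h^aI_2^{1/2})$. This is $o(I_2^{-1/2})$, since $h^2I_2\to0$ and $h^aI_2\to0$.
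Consequently,
\[
\ell_h^2(\phi_0,\phi)=(u_h,u_h)+o(1),\qquad \|\ell_h\phi-u_h\|\to0 .
\]
We may replace $\ell_h$ by $1$, because $\|\phi_0\|+\|\phi\|\lesssim h^{-a/2}$ and
$p>a$. Step 2 ends the proof.
\end{proof}

The third lemma computes the energy of the quasi-mode.

\begin{lemma}[Energy of the quasi-mode]\label{energy}
We have $q_h(u_h,u_h)=\kappa+\one_{a\ge2}\,\kappa_1r(\eta)+O(h^2)$.
\end{lemma}

\begin{proof}
Let $G_h:=\nabla u_h\cdot\nabla u_h+\ui s_1(u_h^2-\one_{B_1})$. Since $F_h$ is
even, $q_h(u_h,u_h)=\int G_hF_h$. By \eqref{K} with $u=\Phi$, we have
$\kappa=\int G_0F_0$. By \eqref{diff}, the contributions of $\{|s|\ge1\}$ to these
two integrals differ by $O(h^2)$.

If $a<2$, then $G_h=G_0=O(|s|^{2p-2})$ on $B_1$, and we conclude by \eqref{diff}
and \eqref{pint}.

Let $a\ge2$. On $B_1$,
\[
G_h=-\nabla\psi_h\cdot\nabla(\psi_h+2\ui Y)+2s_1(\psi_h+\ui Y)-\ui s_1\psi_h^2
+\nabla Y\cdot\nabla Y+\ui s_1Y^2+2s_1\psi_hY .
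\]
The term $s_1\psi_h^2$ is odd. We integrate the first term by parts, using
$A_h\psi_h=s_1$. This is also allowed for $h=0$, since the flux through
$\partial B_\varrho$ is then $O(\varrho^{4-a})$. With
$\mathcal T(h):=\int_{B_1}s_1\psi_hF_h$, we obtain for all $h\ge0$
\[
\int_{B_1}G_hF_h=\mathcal T(h)
+\int_{B_1}\big(\nabla Y\cdot\nabla Y+\ui s_1Y^2+2s_1\psi_hY\big)F_h
-\int_{\partial B_1}(\psi_h+2\ui Y)\,\partial_n\psi_h\,F_h .
\]
The bracket in the middle integral is $O(|s|^{2p-2})$ for $h=0$, and it changes by
$O(h^2|s|^{p+2})$ for $h>0$. By \eqref{diff} and \eqref{pint}, the last two
integrals differ from their values at $h=0$ by $O(h^2)$. Therefore
\[
q_h(u_h,u_h)=\kappa+\mathcal T(h)-\mathcal T(0)+O(h^2).
\]
Returning to the variable $v$,
\[
\mathcal T(h)-\mathcal T(0)=\frac{h^{4-a}}{d(3a+d-4)}\int_{|v|\le1/h}E(v)\ud v,
\qquad E:=3|v|^2F+|v|^4(F-F_0).
\]
As $|v|\to\infty$, we have $E=(3-\frac\beta2)|v|^2F_0+O(F_0)$.

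\medskip\noindent\textbf{Case $a=2$.} Here $C_\beta^2|\mathbb S^{d-1}|=d$ and
$3-\frac\beta2=\frac{4-d}2$. Thus
\[
\mathcal T(h)-\mathcal T(0)=\frac{4-d}{2(d+2)}h^2|\ln h|+O(h^2)=\kappa_1r(\eta)+O(h^2).
\]

\noindent\textbf{Case $a>2$.} Here $\int_{|v|\le1/h}E=\int_{\RR^d}E+O(h^{a-2})$.
We integrate over $\RR^d$ the identities
\begin{align*}
\nabla\cdot\big(v\langle v\rangle^2F\big)&=dF-(a-2)|v|^2F,\\
\nabla\cdot\big(v|v|^2\langle v\rangle^2F-v|v|^4F_0\big)&=(d+2)|v|^2F+(4-a)|v|^4(F-F_0).
\end{align*}
The fluxes vanish at $0$ and at infinity because $2<a<4$. We find
\[
\int|v|^2F=\frac d{a-2},\qquad
\int E=\frac d{a-2}\Big(3-\frac{d+2}{4-a}\Big)=\frac{d\,(10-d-3a)}{(a-2)(4-a)} .
\]
Since $h^{4-a}=r(\eta)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}, second point]
By \eqref{exact} and Lemmas \ref{quasi} and \ref{energy},
\[
\mu(k)=h^2\lambda_h
=\eta^\alpha\,\frac{\kappa+\one_{a\ge2}\,\kappa_1r(\eta)+O(h^2)}{1-\sigma h^a+o(h^a)} .
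\]
If $a<2$, then $h^a=r(\eta)$ and $h^2=o(r(\eta))$. If $a\ge2$, then
$h^a\le h^2=o(r(\eta))$. This gives the expansion of $\mu$.

By \eqref{q2}, $\|\varphi_k-1\|_{L^2(F)}\sim\nu h^{a/2}$, and $\nu>0$ since
$\Phi\not\equiv1$. Finally, $|\nabla F^{1/2}|\lesssim\langle v\rangle^{-1}F^{1/2}$,
so that \eqref{bound} gives
\[
\big\|\nabla\big(F^{1/2}(\varphi_k-1)\big)\big\|_{L^2}
\lesssim h^{1+a/2}\big(\|\nabla\phi\|+\|(\phi-1)/|s|_h\|\big)\lesssim h^{1+a/2}.\qedhere
\]
\end{proof}

\section{Derivation of the fractional diffusion equation with rates}\label{sec4}

We assume (H2) and $0<a<4$. In this section $\|\cdot\|$ is the norm of $L^2(F)$ or
the associated operator norm. We write $\langle u,w\rangle:=\int uwF$ and
$\Pi u:=\langle u,1\rangle$, so that $\Pi$ is the orthogonal projector onto the
constants. In view of \eqref{sol}, we set
\[
k=\eps\xi,\qquad\eta=\eps|\xi|,\qquad T=t\eps^{-\alpha}.
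\]

\subsection{Strong limit}

For $\eta\le\eta_0$ we have
$P_ku=\langle u,\varphi_k\rangle\varphi_k/\langle\varphi_k,\varphi_k\rangle$.
By \eqref{gap} and \eqref{phi1},
\begin{equation}\label{dec}
e^{-TL_k}=e^{-T\mu(k)}P_k+\mathcal R,\qquad
\|\mathcal R\|\lesssim e^{-c\eta^{2/3}T},\qquad \|P_k-\Pi\|\lesssim\eta^{a/6}.
\end{equation}
For fixed $\xi\ne0$, and uniformly in $t\ge t_0$,
\begin{equation}\label{fast}
\eta^{2/3}T=t\,\eps^{-a/3}|\xi|^{2/3}\underset{\eps\to0}{\longrightarrow}\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}, first point]
Fix $\xi\ne0$. The change of variable $s=\eps^{1/3}v$ gives
\[
\eps^{1-\alpha}\big(j(\eps|\xi|)-j(\eps)\big)
=\int s\,\big(\one_{|s|\le|\xi|^{-1/3}}-\one_{|s|\le1}\big)F_{\eps^{1/3}}(s)\ud s .
\]
By \eqref{lead} and (H2),
$\Psi_\eps:=\eps^{-\alpha}\big(\mu(\eps\xi)-\ui\eps\xi\cdot j(\eps)\big)$ tends to
$\Psi(\xi)$. Since $\Re\Psi(\xi)>0$, we have $e^{-t\Psi_\eps}\to e^{-t\Psi(\xi)}$
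uniformly in $t\ge0$. With \eqref{dec} and \eqref{fast}, this shows that
\[
\sup_{t\ge t_0}\big\|e^{\ui t\eps^{1-\alpha}\xi\cdot j(\eps)}e^{-TL_k}-e^{-t\Psi(\xi)}\Pi\big\|
\underset{\eps\to0}{\longrightarrow}0 .
\]
This quantity is at most $2$. We conclude by Plancherel's theorem and dominated
convergence in $\xi$.
\end{proof}

\subsection{Error estimates and their optimality}

We now assume (H3). We take $\eta_0\le1$ so small that
$\mu(k)\ge\kappa\eta^\alpha/2$ and
$|\mu(k)-\kappa\eta^\alpha|\lesssim\eta^\alpha r(\eta)$ for $\eta\le\eta_0$.

\begin{lemma}[Estimates at fixed frequency]\label{symb}
Let $\mathcal D:=e^{-TL_k}-e^{-T\kappa\eta^\alpha}\Pi$ and
$\Theta:=\exp\big(-c'T\min(\eta^\alpha,\eta^{2/3})\big)$, with $c'>0$ small enough.
For all $\eta>0$ and $T\ge0$,
\[
\|\Pi\mathcal D\Pi\|\lesssim r(\eta)\Theta,\qquad
\|(1-\Pi)\mathcal D\Pi\|\lesssim\eta^{a/6}\Theta,\qquad
\|\Pi\mathcal D\|=\|\mathcal D\Pi\| .
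\]
\end{lemma}

\begin{proof}
The resolvent of $L_k$ is symmetric for $\langle\cdot,\cdot\rangle$, and hence so is
$\mathcal D$. Thus $\Pi\mathcal D$ is the transpose of $\mathcal D\Pi$, and their
norms agree. For $\eta\ge\eta_0$, the two inequalities follow from the second point
of Theorem \ref{th1}.

Let $\eta\le\eta_0$. We have $\mathcal R=(1-P_k)\mathcal R(1-P_k)$, so that
\eqref{dec} gives
\begin{equation}\label{rem}
\|\mathcal R\Pi\|\lesssim\eta^{a/6}e^{-c\eta^{2/3}T},\qquad
\|\Pi\mathcal R\Pi\|\lesssim\eta^{a/3}e^{-c\eta^{2/3}T}.
\end{equation}
Put $g:=\varphi_k-1$. By \eqref{phi1} and \eqref{q2}, as $\eta\to0$,
\begin{align}
\langle P_k1,1\rangle&=1-\frac{\langle g,g\rangle-\langle g,1\rangle^2}{\langle\varphi_k,\varphi_k\rangle}
=1-(\sigma'+o(1))\,\eta^{a/3},\label{p1}\\
\|(1-\Pi)P_k1\|&=\frac{|\langle\varphi_k,1\rangle|}{|\langle\varphi_k,\varphi_k\rangle|}\,\|g-\Pi g\|
=(\nu+o(1))\,\eta^{a/6}.\label{p2}
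\end{align}
Finally,
\[
|e^{-T\mu(k)}-e^{-T\kappa\eta^\alpha}|\lesssim T\eta^\alpha r(\eta)e^{-T\kappa\eta^\alpha/2}
\lesssim r(\eta)\Theta .
\]
Since $\eta^{a/3}\lesssim r(\eta)$, these estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}, second and third points]
Let $y:=t^{1/\alpha}|\xi|$, so that $\eta=\delta y$ and $T=\delta^{-\alpha}$. Since
$\delta\le1$ and $\alpha>\frac23$,
\[
\Theta\le e^{-c'\min(y^\alpha,y^{2/3})},\qquad r(\eta)\lesssim(1+y)\,r(\delta),\qquad
\eta^{a/6}\le(1+y)\,\delta^{a/6}.
\]
As a function of $\xi$, $(1+y)e^{-c'\min(y^\alpha,y^{2/3})}$ is bounded and has
integral $Ct^{-d/\alpha}$. So \eqref{r1}, \eqref{r2} and \eqref{r3} follow from
Plancherel's theorem and from the bounds of Lemma \ref{symb} on $\Pi\mathcal D$,
$\mathcal D\Pi$ and $\Pi\mathcal D\Pi$ respectively. Fourier inversion gives
\eqref{r4}.

Now fix $t>0$ and $\xi\ne0$, and let $\eps\to0$. Then
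$r(\eta)/r(\eps)\to|\xi|^\vartheta$. Moreover, $\eta^{a/3}=r(\eta)$ if $a<2$, and
$\eta^{a/3}=o(r(\eta))$ if $a\ge2$. From \eqref{second} and
\eqref{fast}--\eqref{p2} we get
\begin{align*}
r(\eps)^{-1}\langle\mathcal D1,1\rangle&\longrightarrow
-|\xi|^\vartheta\big(\kappa_1t|\xi|^\alpha+\sigma'\one_{a<2}\big)e^{-t\kappa|\xi|^\alpha},\\
\eps^{-a/6}\|(1-\Pi)\mathcal D1\|&\longrightarrow\nu|\xi|^{a/6}e^{-t\kappa|\xi|^\alpha}.
\end{align*}
By the first part of the proof, both left-hand sides are bounded uniformly in $\xi$
and in small $\eps$. Dominated convergence gives \eqref{c1} and \eqref{c2}.

Suppose that $\kappa_1\ne0$. The two limiting multipliers are then nonzero a.e., so
the limits in \eqref{c1} and \eqref{c2} are nonzero whenever $\rho_0\ne0$. Since
\[
\|f^\eps-\rho F\|_{L^2_{F^{-1}}}^2
=\|f^\eps-\rho^\eps F\|_{L^2_{F^{-1}}}^2+\|\rho^\eps-\rho\|_{L^2}^2,
\]
the rates in \eqref{r2} and \eqref{r3} are attained for every such $\rho_0$.
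Finally, $\|\Pi\mathcal D\|=\|\mathcal D\Pi\|$ for each $\xi$. Hence the maps
estimated in \eqref{r1} and \eqref{r2} have the same operator norm, and the rate in
\eqref{r1} is optimal as well.
\end{proof}

\end{document}
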